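\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tail}{\mathrm{Tail}_{f'}}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of regularity for nonlocal problems]{A short proof of regularity for nonlocal problems with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

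\begin{abstract}
We give a short, self-contained proof of the theorems of Chaker, Kim and Weidner on local boundedness and H\"older continuity for nonlocal problems with $(p,q)$-growth, with constants that are uniform as the order $s$ tends to $1$. The only functional inequality used is an elementary Poincar\'e inequality in $L^1$. A geometric series takes the place of the isoperimetric inequality and of the logarithmic estimate, and it treats all orders $s$ at once.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the robust regularity estimates of Chaker, Kim and Weidner \cite{CKW22} for minimizers and weak solutions of nonlocal problems with non-standard growth.

Fix $0<s_0\le s<1$, $1<p\le q$, $\Lambda\ge1$ and an open set $\Omega\subset\Rd$. Consider the functional
\begin{equation}\label{eq:functional}
\mathcal I_f(u)=(1-s)\iint_{(\Omega^c\times\Omega^c)^c} f\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{k(x,y)}{|x-y|^d}\dd y\dd x,
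\end{equation}
where $k$ is measurable and $\Lambda^{-1}\le k\le\Lambda$. Everywhere below, $f:[0,\infty)\to[0,\infty)$ is convex, increasing and differentiable, is normalized by $f(0)=0$ and $f(1)=1$, and satisfies
\begin{equation}\label{eq:fq}\tag{$f^q$}
tf'(t)\le qf(t)\quad\text{for all }t\ge0.
\end{equation}
Two lower bounds, each required for all $t\ge0$, are imposed only where indicated:
\begin{align}
pf(t)&\le tf'(t),\label{eq:fp}\tag{$f_p$}\\
c_0t^p&\le f(t)\quad\text{with a constant }c_0>0.\label{eq:nondeg}\tag{$f\gtrsim t^p$}
\end{align}

The first result concerns minimizers. The space $V^{s,f}(\Omega|\Rd)$ and the tail are defined in Section~\ref{sec:classes}.

\begin{theorem}[Local minimizers]\label{thm:min}
Let $u\in V^{s,f}(\Omega|\Rd)$ be a local minimizer of \eqref{eq:functional}. Then $u\in L^\infty_{\mathrm{loc}}(\Omega)$, and the following estimates hold.
\begin{enumerate}[(i)]
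\item Under \eqref{eq:fp}, there is $\alpha=\alpha(d,s_0,p,q,\Lambda)\in(0,1)$ such that, whenever $B_{4R}(x_0)\subset\Omega$,
\begin{equation}\label{eq:holder}
R^\alpha[u]_{C^\alpha(\overline{B_R(x_0)})}\le 4\|u\|_{L^\infty(B_{4R}(x_0))}+\Tail(u;x_0,4R).
\end{equation}
\item Suppose that $sp<d$, $q<p^*:=dp/(d-sp)$ and \eqref{eq:nondeg} holds. If $B_{2R}(x_0)\subset\Omega$ and $\delta\in(0,1)$, then
\begin{equation}\label{eq:bound}
\sup_{B_R(x_0)}|u|\le\delta\,\Tail(u;x_0,R)+C\delta^{-\frac{(q-1)p^*}{p(p^*-q)}}\left(\fint_{B_{2R}(x_0)}|u|^q\dd x\right)^{\frac{p^*-p}{p(p^*-q)}}+\delta^{\frac{q-1}{q}},
\end{equation}
where $C$ depends only on $d,s_0,p,q,\Lambda,c_0,R$ and a positive lower bound for $p^*-q$.
\end{enumerate}
\end{theorem}

The second result concerns the equation
\begin{equation}\label{eq:equation}
(1-s)\,\mathrm{p.v.}\int_{\Rd}h\left(x,y,\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{\dd y}{|x-y|^{d+s}}=0\quad\text{in }\Omega,
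\end{equation}
where $h$ is measurable and, for a.e.\ $x,y$ and all $t\in\R$,
\begin{equation}\label{eq:h}\tag{$h$}
t\,h(x,y,t)\ge\Lambda^{-1}|t|f'(|t|),\qquad |h(x,y,t)|\le\Lambda f'(|t|).
\end{equation}

\begin{theorem}[Weak solutions]\label{thm:sol}
All conclusions of Theorem~\ref{thm:min} hold for weak solutions $u\in V^{s,f}(\Omega|\Rd)$ of \eqref{eq:equation}.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{CKW22}, once two misprints in the preprint are corrected.
\begin{enumerate}
\item The mean value in \eqref{eq:bound} is printed there over $B_R$. The proof given there yields $B_{2R}$, and with $B_R$ the robust estimate is false, see Remark~\ref{rem:ball}.
\item The structure condition is printed there with the factor $\operatorname{sign}(t)$ on the lower bound only. Read literally, it admits $h=f'(|t|)$, for which every function is a weak solution. Condition \eqref{eq:h} is the intended one.
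\end{enumerate}
Our statements are slightly stronger. The constant in \eqref{eq:holder} is $4$, no symmetry of $k$ or $h$ is needed, and local boundedness as such requires only \eqref{eq:fq}.
\end{remark}

We follow De Giorgi's scheme. The proof is shorter for three reasons.

\emph{A sum over levels.} The delicate step is to show that $u$ is close to its supremum only on a small set, uniformly in $s$. At each dyadic level $t$ we compare the difference quotient $|Du|=|u(x)-u(y)|/|x-y|^s$ with $Mt$, for a large number $M$. Where $|Du|\ge Mt$, the Caccioppoli inequality gains a factor $M^{1-p}$. The other levels contribute a geometric series, which is at most $2M$ however many levels are used. This is the main new point, see Theorem~\ref{thm:growth}.

\emph{One Caccioppoli inequality, without absorption.} Minimizers and solutions satisfy the same inequality \eqref{eq:balance}, which separates the pairs $(x,y)$ according to the sign of their contribution. The unfavorable pairs can be estimated pointwise. Neither Young's inequality nor hole filling is needed.

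\emph{One functional inequality.} Lemma~\ref{lem:poincare}, proved in a few lines, replaces all Sobolev embeddings. In particular, the exponents in \eqref{eq:bound} come from the choice of a radius.

We now compare with earlier work, beginning with local problems. The iteration of level sets and the use of dyadic levels are due to De Giorgi \cite{DG57}. Our sum over levels can be seen as a piecewise linear relative of Moser's logarithmic estimate \cite{Mos60}. Local problems under \eqref{eq:fp} and \eqref{eq:fq} were treated by Lieberman \cite{Lie91} and by Moscariello and Nania \cite{MN91}.

For nonlocal problems with power growth, H\"older estimates were obtained from logarithmic estimates by Kassmann \cite{Kas09} and by Di Castro, Kuusi and Palatucci \cite{DKP16}. Our induction over scales is of the kind used there. Cozzi \cite{Coz17} introduced fractional De Giorgi classes. They contain an additional nonlocal term, which had been exploited by Caffarelli, Chan and Vasseur \cite{CCV11} and which is also contained in the left-hand side of \eqref{eq:cacc} below. Cozzi uses this term for $s$ away from $1$, and an isoperimetric inequality for $s$ near $1$. Other routes for a fixed order $s$ are given in \cite{APT22,CDI24}, and an isoperimetric inequality for all $sp\ge1$ is proved in \cite{CS26}.

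For general $f$, the proof in \cite{CKW22} keeps Cozzi's two regimes. It also uses an auxiliary convex function, three embedding results, and separate Caccioppoli estimates for minimizers and solutions. The proofs of Byun, Kim and Ok \cite{BKO23} and of Schleef \cite{Sch26}, the latter for bounded solutions on metric spaces, combine a logarithmic estimate with an Orlicz Sobolev--Poincar\'e inequality, and their constants depend on $s$. Both already make use of Poincar\'e inequalities at the level of $L^1$. Under \eqref{eq:fp}, local boundedness without the restriction $q<p^*$ is known from \cite{BKO23,CKW23}. Lemma~\ref{lem:poincare} and the subdivision of segments in its proof are in the spirit of Bourgain, Brezis and Mironescu \cite{BBM01} and Ponce \cite{Pon04}. None of these results is used in our proofs.

\subsection*{Notation} The letter $C$ denotes constants that may change between occurrences and depend only on the quantities named in the statement being proved. Suprema and oscillations are essential ones, and $B_r=B_r(0)$.

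\subsection*{Outline} Section~\ref{sec:prelim} contains elementary properties of $f$ and the Poincar\'e inequality. In Section~\ref{sec:classes} we define De Giorgi classes and carry out the level set iteration. Sections~\ref{sec:holder} and \ref{sec:bound} prove the two estimates for these classes. Sections~\ref{sec:min} and \ref{sec:sol} show that minimizers and weak solutions belong to them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auxiliary results on growth functions}

By convexity $f(t)/t$ is nondecreasing, and by \eqref{eq:fq} $f(t)/t^q$ is nonincreasing. Hence, for $t\ge0$ and $\lambda\ge1$,
\begin{equation}\label{eq:f}
f(t)\le tf'(t)\le qf(t),\qquad \lambda f(t)\le f(\lambda t)\le\lambda^qf(t),\qquad f'(\lambda t)\le q\lambda^{q-1}f'(t),
\end{equation}
where the last inequality follows from the preceding ones. In particular,
\[
f(a+b)\le C\big(f(a)+f(b)\big),\qquad f'(a+b)\le C\big(f'(a)+f'(b)\big)
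\]
for $a,b\ge0$, with $C=C(q)$. We use these facts freely. Under \eqref{eq:fp}, the function $f(t)/t^p$ is nondecreasing. Then $f'(0)=0$ and
\begin{equation}\label{eq:gain}
f'(Mt)\ge\frac{f(Mt)}{Mt}\ge M^{p-1}\frac{f(t)}{t}\qquad\text{for }M\ge1,\ t>0.
\end{equation}

\subsection{A functional inequality}

For $v:\Rd\to\R$ and $r>0$ put
\[
Dv(x,y)=\frac{v(x)-v(y)}{|x-y|^s},\qquad \mathrm{d}\nu=(1-s)\frac{\dd x\dd y}{|x-y|^d},\qquad \mathrm{d}\mu_r=\Big(\frac{|x-y|}{r}\Big)^{1-s}\one_{\{|x-y|<r\}}\dd\nu.
\]
Both measures are symmetric in $x$ and $y$. The weight makes $\mu_r$ locally finite, uniformly in $r$ and $s$. Indeed, polar coordinates give
\begin{equation}\label{eq:mu}
\mu_r\le\nu\qquad\text{and}\qquad\int\phi(x)\dd\mu_r=d|B_1|\int_{\Rd}\phi\dd x\quad\text{for measurable }\phi\ge0.
\end{equation}

\begin{lemma}\label{lem:poincare}
Let $B$ be a ball, $r>0$, and let $v:B\to[0,\infty)$ be measurable. Suppose that $|\{v=0\}\cap B\cap B_r(x)|\ge2^{-d-1}|B_r|$ for every $x\in B$. Then
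\[
\int_Bv\dd x\le Cr^s\int_{B\times B}|Dv|\dd\mu_r,\qquad C=C(d,s_0).
\]
\end{lemma}

\begin{proof}
Let $\omega(\rho)=\iint_{B\times B}|v(x)-v(y)|\one_{\{|x-y|<\rho\}}\dd x\dd y$. The hypothesis gives $2^{-d-1}|B_r|\int_Bv\le\omega(r)$.

Divide the segment from $x$ to $y$ by the points $x_i=x+\frac in(y-x)\in B$, $0\le i\le n$. Each map $(x,y)\mapsto(x_{i-1},x_i)$ is linear with determinant $n^{-d}$, so the triangle inequality yields $\omega(r)\le n^{d+1}\omega(r/n)$. For $\rho\in(0,r)$, the choice $n=\lceil r/\rho\rceil$ gives $\omega(r)\le(2r/\rho)^{d+1}\omega(\rho)$. We average this against the probability measure $2(1-s)r^{2s-2}\rho^{1-2s}\dd\rho$ on $(0,r)$ and use Fubini's theorem:
\[
\omega(r)\le2^{d+2}(1-s)r^{d+2s-1}\int_0^r\frac{\omega(\rho)}{\rho^{d+2s}}\dd\rho\le\frac{2^{d+2}r^{d+s}}{d+2s-1}\int_{B\times B}|Dv|\dd\mu_r.\qedhere
\]
\end{proof}

\section{De Giorgi classes}\label{sec:classes}

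The vector space $V^{s,f}(\Omega|\Rd)$ consists of the measurable functions $u:\Rd\to\R$ with
\[
\int_\Omega f(|u|)\dd x+\int_{(\Omega^c\times\Omega^c)^c}f(|Du|)\dd\nu<\infty.
\]
With $(f')^{-1}(a)=\inf\{t\ge0:f'(t)\ge a\}$, we define
\begin{align*}
T(u;x_0,r)&=(1-s)\int_{\Rd\setminus B_r(x_0)}f'\left(\frac{|u(y)|}{|y-x_0|^s}\right)\frac{\dd y}{|y-x_0|^{d+s}},\\
\Tail(u;x_0,r)&=r^s(f')^{-1}\big(r^sT(u;x_0,r)\big).
\end{align*}
The function $f'$ is continuous, and it is unbounded under \eqref{eq:fp} or \eqref{eq:nondeg}. In either case,
\begin{equation}\label{eq:tail}
T(u;x_0,r)\le r^{-s}f'\big(r^{-s}\,\Tail(u;x_0,r)\big).
\end{equation}
When estimating $T$ we often use that $\int_{|z|\ge r}|z|^{-d-s}\dd z\le C(d,s_0)r^{-s}$.

\begin{lemma}\label{lem:finite}
If $u\in V^{s,f}(B_r(x_0)|\Rd)$, then $T(u;x_0,r)<\infty$.
\end{lemma}

\begin{proof}
By Fubini's theorem there is $x\in B_r(x_0)$ with $\int f(|Du(x,y)|)|x-y|^{-d}\dd y<\infty$. For $y\notin B_r(x_0)$ we have $|x-y|\le2|y-x_0|$, and so $|u(y)|/|y-x_0|^s\le2|Du(x,y)|+|u(x)|/r^s$. Since $f'\le q(1+f)$, the integrand of $T$ is at most a constant multiple of $|y-x_0|^{-d-s}+f(|Du(x,y)|)|x-y|^{-d}$.
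\end{proof}

\begin{definition}\label{def:DG}
Let $\gamma\ge1$. We write $u\in\G_+(\Omega;\gamma,f)$ if the following holds for every ball $B_\sigma(x_0)\subset\Omega$: the function $u$ lies in $V^{s,f}(B_\sigma(x_0)|\Rd)$, and for all $\rho\in(0,\sigma)$ and $l\in\R$ the truncation $w=(u-l)_+$ satisfies
\begin{equation}\label{eq:cacc}
\int_{B_\rho(x_0)\times B_\rho(x_0)}f'(|Du|)|Dw|\dd\nu\le\gamma\Big(\frac{\sigma}{\sigma-\rho}\Big)^{d+q}\int_{B_\sigma(x_0)}\Big(f\Big(\frac{w}{\sigma^s}\Big)+T(w;x_0,\rho)\,w\Big)\dd x.
\end{equation}
We write $u\in\G(\Omega;\gamma,f)$ if both $u$ and $-u$ belong to $\G_+(\Omega;\gamma,f)$.
\end{definition}

\begin{remark}
If $u(x)\ge u(y)$, then $f'(|Du|)|Dw|$ is at most a constant times
\[
f(|Dw|)+\one_{\{u(y)<l\}}f'\left(\frac{l-u(y)}{|x-y|^s}\right)\frac{w(x)}{|x-y|^s}.
\]
Hence these classes contain those of \cite[Section 3]{CKW22}, and Theorems~\ref{thm:holder} and \ref{thm:bound} apply to the latter as well.
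\end{remark}

The classes are preserved by adding constants to $u$ and by shrinking $\Omega$. They are also scale invariant. Given $x_0\in\Rd$ and $r,\lambda>0$, set
\begin{equation}\label{eq:scaling}
\tilde u(x)=\frac{u(x_0+rx)}{\lambda},\qquad\tilde f(t)=\frac{f(\lambda t/r^s)}{f(\lambda/r^s)}.
\end{equation}
Then $\tilde f$ is normalized and inherits \eqref{eq:fq}, and also \eqref{eq:fp} if $f$ satisfies it. The quantity $T$ formed with $\tilde f$ is $\tilde T(\tilde u;0,1)=\lambda T(u;x_0,r)/f(\lambda/r^s)$. Both sides of \eqref{eq:cacc} are divided by $r^df(\lambda/r^s)$, so $\gamma$ is unchanged.

The next lemma is used for both estimates.

\begin{lemma}\label{lem:DG}
For every $K\ge1$ there is $\varepsilon=\varepsilon(d,s_0,q,\gamma,K)\in(0,1]$ with the following property. If $u\in\G_+(B_{2r}(x_0);\gamma,f)$ and $\lambda>0$ satisfy
\[
r^{-d}\int_{B_{2r}(x_0)}f\Big(\frac{u_+}{r^s}\Big)\dd x\le\varepsilon f\Big(\frac{\lambda}{r^s}\Big)\qquad\text{and}\qquad\lambda\,T(u_+;x_0,r)\le Kf\Big(\frac{\lambda}{r^s}\Big),
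\]
then $u\le\lambda$ a.e.\ in $B_r(x_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} we may take $x_0=0$ and $r=\lambda=1$. For $j\ge0$ let
\[
B^j=B_{1+2^{-j}},\qquad w_j=(u-1+2^{-j})_+,\qquad Y_j=\int_{B^j}f(w_j)\dd x.
\]
Fix $j$ and write $\tau=2^{-j-1}$, $w=w_{j+1}$, $B=B^{j+1}$ and $A=B^j\cap\{w>0\}$. On $A$ we have $w_j>\tau$, so $f(w_j)\ge f(\tau)w_j/\tau\ge\tau^{q-1}w_j\ge\tau^q\max\{1,w\}$. Thus $|A|$ and $\int_{B^j}w$ are both at most $\tau^{-q}Y_j$, and \eqref{eq:cacc} gives
\[
\int_{B\times B}f'(|Du|)|Dw|\dd\nu\le C\tau^{-d-2q}Y_j.
\]
Let $v=f(w)$ and $m=\max\{w(x),w(y)\}$. Recall that $|Dw|\le|Du|$. Distinguishing the cases $|Du|\ge m$ and $|Du|<m$, we find
\[
|Dv|\le f'(m)|Dw|\le f'(|Du|)|Dw|+q\big(v(x)+v(y)\big).
\]
By \eqref{eq:mu}, it follows that $\int_{B\times B}|Dv|\dd\mu_\ell\le C\tau^{-d-2q}Y_j$ for every $\ell>0$.

Define $\ell\ge0$ by $|B_\ell|=2^{d+1}|A|$. If $0<\ell\le1$, then for each $x\in B$ the set $B\cap B_\ell(x)$ contains a ball of radius $\ell/2$, and $v$ vanishes on at least half of that ball. Lemma~\ref{lem:poincare} therefore yields
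\[
Y_{j+1}\le C\ell^{s_0}\tau^{-d-2q}Y_j.
\]
This is trivially true if $\ell=0$ or $\ell>1$. Since $\ell^d\le C\tau^{-q}Y_j$, we arrive at
\[
Y_{j+1}\le C_1b^jY_j^{1+\beta},\qquad b=2^{d+3q},\quad\beta=s_0/d,\quad C_1\ge1.
\]
Take $\varepsilon=C_1^{-1/\beta}b^{-1/\beta^2}$. Then $Y_0\le\varepsilon$ implies $Y_j\le\varepsilon b^{-j/\beta}$ by induction. Hence $\int_{B_1}f((u-1)_+)\dd x=0$.
\end{proof}

\section{H\"older estimate}\label{sec:holder}

In this section we assume \eqref{eq:fp}. We begin with the growth lemma.

\begin{theorem}\label{thm:growth}
There is $\delta=\delta(d,s_0,p,q,\gamma)\in(0,1)$ with the following property. Let $H>0$ and let $u\in\G_+(B_{3r}(x_0);\gamma,f)$ satisfy $u\le0$ in $B_{3r}(x_0)$,
\[
|B_{2r}(x_0)\cap\{u\le-H\}|\ge\tfrac12|B_{2r}|\qquad\text{and}\qquad r^sT(u_+;x_0,r)\le f'(\delta H/r^s).
\]
Then $u\le-\delta H$ a.e.\ in $B_r(x_0)$.
\end{theorem}

\begin{proof}
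By \eqref{eq:scaling} we may take $x_0=0$ and $r=H=1$. Let $\delta=2^{-N-1}$, where $N\in\mathbb N$ is chosen at the end. The constants $C$ below do not depend on $N$.

For $t\in\{2^{-1},\dots,2^{-N}\}$ let $w_t=(u+t)_+$. Since $w_t\le t+u_+$ and $\delta\le t$,
\begin{equation}\label{eq:tailw}
T(w_t;0,1)\le Cf'(t)+CT(u_+;0,1)\le Cf(t)/t.
\end{equation}
Moreover $w_t\le t$ in $B_3$, so \eqref{eq:cacc} with $\rho=2$ and $\sigma=3$ gives
\begin{equation}\label{eq:energy}
\int_{B_2\times B_2}f'(|Du|)|Dw_t|\dd\nu\le Cf(t).
\end{equation}

Let $M=N^{1/p}$. Using \eqref{eq:gain} where $|Du|\ge Mt$, and $|Dw_t|\le|Du|$ elsewhere, we obtain
\begin{equation}\label{eq:key}
\frac{|Dw_t|}{t}\le M^{1-p}\,\frac{f'(|Du|)|Dw_t|}{f(t)}+\frac{|Du|}{t}\one_{\{|Du|/t<M\}}.
\end{equation}
For a fixed pair $(x,y)$, the nonzero values of the last term form a geometric progression with ratio $2$ whose members are less than $M$. Their sum over $t$ is thus at most $2M$. We sum \eqref{eq:key} over the $N$ levels and integrate against $\mu_4$. By \eqref{eq:mu} and \eqref{eq:energy},
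\[
\sum_t\int_{B_2\times B_2}\frac{|Dw_t|}{t}\dd\mu_4\le C\big(NM^{1-p}+M\big)\le CN^{1/p}.
\]
Each $w_t$ vanishes on half of $B_2$, so Lemma~\ref{lem:poincare} applies with $B=B_2$ and radius $4$. In $B_2$ the function $w_t/t=(1+u/t)_+$ is nondecreasing in $t$, and the smallest level is $t=2\delta$. Hence
\[
N\int_{B_2}\frac{w_{2\delta}}{2\delta}\dd x\le\sum_t\int_{B_2}\frac{w_t}{t}\dd x\le CN^{1/p}.
\]
In $B_2$, convexity gives $f(w_{2\delta})\le f(2\delta)w_{2\delta}/(2\delta)$. Together with \eqref{eq:tailw}, this shows
\[
\int_{B_2}f(w_{2\delta})\dd x\le CN^{\frac1p-1}f(\delta)\qquad\text{and}\qquad\delta\,T(w_{2\delta};0,1)\le Cf(\delta).
\]
Since $p>1$, we can fix $N$ so large that Lemma~\ref{lem:DG} applies to $u+2\delta$ with $\lambda=\delta$. It gives $u\le-\delta$ in $B_1$.
\end{proof}

\begin{theorem}\label{thm:holder}
There is $\alpha=\alpha(d,s_0,p,q,\gamma)\in(0,1)$ such that \eqref{eq:holder} holds for every $u\in\G(\Omega;\gamma,f)$ and every $B_{4R}(x_0)\subset\Omega$.
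\end{theorem}

\begin{proof}
Let $L=2\|u\|_{L^\infty(B_{4R}(x_0))}+\frac12\Tail(u;x_0,4R)$. We may assume $0<L<\infty$. Take $\delta$ from Theorem~\ref{thm:growth}. With a constant $C_2=C_2(d,s_0,q)$ that appears below, choose first $\theta\in(0,\frac13]$ and then $\alpha\in(0,s_0]$ such that
\[
\theta^{s_0}\le\min\{1/C_2,\ \delta/2\}\qquad\text{and}\qquad\theta^\alpha\ge1-\delta/2.
\]
Fix $x\in\overline{B_R(x_0)}$ and put $r_j=\theta^jR$, $L_j=\theta^{\alpha j}L$ and $B^j=B_{r_j}(x)$. Note that $L_j\le2L_{j+1}$ and that $L_j/r_j^s$ is nondecreasing in $j$. We claim that
\begin{equation}\label{eq:osc}
\osc_{B^j}u\le L_j\qquad\text{for all }j\ge0.
\end{equation}

This is clear for $j=0$. Suppose it holds for all indices up to $j$. Let $r=r_{j+1}$, $H=L_j/2$, $a=L_j/r_j^s$ and $z=\frac12(\sup_{B^j}u+\inf_{B^j}u)$. Replacing $u$ by $-u$ if necessary, we may assume that $u\le z$ on at least half of $B_{2r}(x)$. The function $v=u-z-H$ then satisfies $v\le-H$ on that half and $-2H\le v\le0$ in $B^j\supset B_{3r}(x)$. Also, $v\le u-\sup_{B^j}u$ in $\Rd$.

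To estimate the tail of $v_+$, we check that for a.e.\ $y\notin B^j$
\begin{equation}\label{eq:pointwise}
\frac{v_+(y)}{|y-x|^s}\le2a+\frac{2|u(y)|}{|y-x_0|^s}\one_{\{|y-x_0|\ge4R\}}.
\end{equation}
If $y\in B^i\setminus B^{i+1}$ with $i<j$, the left-hand side is at most $L_i/r_{i+1}^s\le2L_{i+1}/r_{i+1}^s\le2a$. If $y\notin B^0$, then $v_+(y)\le L+|u(y)|\one_{\{|y-x_0|\ge4R\}}$. In this case \eqref{eq:pointwise} follows because $L/|y-x|^s\le L/R^s\le a$, and because $|y-x|\ge|y-x_0|/2$ when $|y-x_0|\ge4R$.

Since $f'(0)=0$, the ball $B^j$ does not contribute to $T(v_+;x,r)$. By \eqref{eq:tail}, we have $T(u;x_0,4R)\le R^{-s}f'(2L/R^s)\le r_j^{-s}f'(2a)$. Therefore \eqref{eq:pointwise} gives
\[
T(v_+;x,r)\le Cr_j^{-s}f'(a)+CT(u;x_0,4R)\le C_2r_j^{-s}f'(a),
\]
with $C_2$ independent of $\theta$ and $\alpha$. By the choice of $\theta$,
\[
r^sT(v_+;x,r)\le C_2\theta^sf'(a)\le f'(a)\le f'\Big(\frac{\delta a}{2\theta^s}\Big)=f'\Big(\frac{\delta H}{r^s}\Big).
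\]
Theorem~\ref{thm:growth} yields $v\le-\delta H$ in $B^{j+1}$. Hence $\osc_{B^{j+1}}u\le(1-\delta/2)L_j\le L_{j+1}$, which proves \eqref{eq:osc}.

It follows that $\osc_{B_\rho(x)}u\le2L(\rho/R)^\alpha$ for $0<\rho\le R$ and all $x\in\overline{B_R(x_0)}$. So the representative $u(x)=\lim_{\rho\to0}\fint_{B_\rho(x)}u$ is defined on this closed ball, and $|u(x)-u(x')|\le2L(|x-x'|/R)^\alpha$ when $|x-x'|<R$. For $|x-x'|\ge R$ the same bound holds because $|u(x)-u(x')|\le L$. This is \eqref{eq:holder}.
\end{proof}

\section{Local boundedness}\label{sec:bound}

In this section \eqref{eq:fp} is not assumed.

\begin{theorem}\label{thm:bound}
Every $u\in\G_+(\Omega;\gamma,f)$ is locally bounded from above in $\Omega$. Under the hypotheses of Theorem~\ref{thm:min}(ii), estimate \eqref{eq:bound} holds with $u_+$ in place of $u$, and with $C$ depending on $\gamma$ in place of $\Lambda$.
\end{theorem}

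\begin{proof}
Let $B_{2r}(x_0)\subset\Omega$. By Lemma~\ref{lem:finite}, $K=1+T(u_+;x_0,r)/f(r^{-s})$ is finite. Since $f(\lambda/r^s)\ge\lambda f(r^{-s})$ for $\lambda\ge1$, both hypotheses of Lemma~\ref{lem:DG} hold for large $\lambda$. This proves the first assertion.

For the second, let $Y=\fint_{B_{2R}(x_0)}u_+^q\dd x$, which we may assume to be finite. Since $d/(sp)=p^*/(p^*-p)$,
\[
\kappa:=q-(q-p)\frac{d}{sp}=\frac{p(p^*-q)}{p^*-p}>0.
\]
We have to show that, for a suitable $C_0$, the function $u$ is bounded above in $B_R(x_0)$ by
\[
L:=\delta\,\Tail(u_+;x_0,R)+C_0\big(\delta^{-(q-1)\frac{d}{sp}}\,Y\big)^{1/\kappa}+\delta^{\frac{q-1}{q}}.
\]
We will apply Lemma~\ref{lem:DG} to $u-\lambda$ in $B_{2r}(x)$, where $x\in B_R(x_0)$ is arbitrary and
\[
\lambda=\frac L2,\qquad r=\frac R2\big(\delta^{q-1}L^{p-q}\big)^{\frac1{sp}}.
\]
From $L\ge\delta^{(q-1)/q}$ we get $L\ge\delta$ and $r\le R/2$. In particular, $B_{2r}(x)\subset B_{2R}(x_0)$. The definitions of $r$ and $L$ give
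\[
Z:=r^{-d}\int_{B_{2R}(x_0)}\Big(\frac{u_+}{\lambda}\Big)^q\dd y=2^q4^d|B_1|\,\delta^{-(q-1)\frac{d}{sp}}L^{-\kappa}Y\le2^q4^d|B_1|\,C_0^{-\kappa}.
\]

Let $w=(u-\lambda)_+$. By \eqref{eq:f}, we have $f(w/r^s)\le(u_+/\lambda)^qf(\lambda/r^s)$, so that
\begin{equation}\label{eq:small}
r^{-d}\int_{B_{2r}(x)}f\Big(\frac{w}{r^s}\Big)\dd y\le Zf\Big(\frac{\lambda}{r^s}\Big).
\end{equation}
To bound $T(w;x,r)$, we use $f'(w/r^s)\le q(1+(u_+/\lambda)^q)f'(\lambda/r^s)$ in $B_{2R}(x_0)\setminus B_r(x)$, and $|y-x|\ge|y-x_0|/2$ outside $B_{2R}(x_0)$. This gives
\[
\lambda\,T(w;x,r)\le C(1+Z)f\Big(\frac{\lambda}{r^s}\Big)+C\lambda\,T(u_+;x_0,R).
\]
For the last term, \eqref{eq:tail} and $L/\delta\ge1$ yield
\[
\lambda\,T(u_+;x_0,R)\le\frac{L}{R^s}f'\Big(\frac{L}{\delta R^s}\Big)\le q\delta f\Big(\frac{L}{\delta R^s}\Big)\le qf(R^{-s})\,\delta^{1-q}L^q.
\]
On the other hand, \eqref{eq:nondeg} and the choice of $r$ yield
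\[
f\Big(\frac{\lambda}{r^s}\Big)\ge c_0\lambda^pr^{-sp}\ge c_02^{-p}R^{-sp}\,\delta^{1-q}L^q.
\]
Since $R^{sp}f(R^{-s})\le\max\{R^p,R^{-q}\}$, we conclude that $\lambda T(w;x,r)\le Kf(\lambda/r^s)$ whenever $Z\le1$, with $K=K(d,s_0,p,q,c_0,R)\ge1$.

Take $\varepsilon$ from Lemma~\ref{lem:DG} for this $K$, and let $C_0=(2^q4^d|B_1|/\varepsilon)^{1/\kappa}$. This constant has the stated dependence because $1/\kappa=\frac1p\big(1+\frac{q-p}{p^*-q}\big)$. Then $Z\le\varepsilon\le1$. By \eqref{eq:small}, the lemma applies and gives $u\le2\lambda=L$ a.e.\ in $B_r(x)$.
\end{proof}

\begin{remark}\label{rem:ball}
The ball $B_{2R}$ in \eqref{eq:bound} cannot be replaced by $B_R$ if $C$ is to stay bounded as $s\to1$. Take $d=3$, $p=q=2$, $f(t)=t^2$, $k\equiv1$, $\Omega=B_2$ and $R=1$. Let $P=\operatorname{Re}(x_1+ix_2)^n$, let $\chi\in C_c^\infty(\R^3)$ equal $1$ on $B_3$, and let $u_s$ be the minimizer with exterior values $\chi P$. As $s\to1$, we have $(-\Delta)^s(\chi P)\to0$ uniformly in $B_2$. Comparison with multiples of $(4-|x|^2)_+^s$ shows that $u_s\to\chi P$ uniformly, and then $\Tail(u_s;0,1)\to0$ because of the factor $1-s$. With $\delta=1/4$, the modified estimate would give $1\le C\|P\|_{L^2(B_1)}+\frac12$, which fails for large $n$.
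\end{remark}

\section{Application to minimizers}\label{sec:min}

Call $\varphi$ a \emph{test function} if $\varphi\in V^{s,f}(\Omega|\Rd)$, $\varphi\ge0$ and $\varphi=0$ outside $\Omega$. The following criterion serves for minimizers and for weak solutions.

\begin{proposition}\label{prop:cacc}
Suppose that $u\in V^{s,f}(\Omega|\Rd)$ satisfies
\begin{equation}\label{eq:balance}
\int_{\{Du\,D\varphi>0\}}f'(|Du|)|D\varphi|\dd\nu\le\Lambda^2\int_{\{Du\,D\varphi\le0\}}f'(|Du|)|D\varphi|\dd\nu
\end{equation}
for every test function $\varphi$. Then $u\in\G_+(\Omega;\gamma,f)$ with $\gamma=\gamma(d,q,\Lambda)$.
\end{proposition}

\begin{proof}
Let $\rho,\sigma,w$ be as in Definition~\ref{def:DG}, with $x_0=0$, and put $m=\sigma/(\sigma-\rho)$. Choose $\eta:\Rd\to[0,1]$ with Lipschitz constant $2m/\sigma$, equal to $1$ in $B_\rho$ and to $0$ outside $B_{(\rho+\sigma)/2}$. Let $\varphi=\eta^qw$, so that
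\begin{equation}\label{eq:product}
D\varphi=\eta(y)^qDw+w(x)D(\eta^q).
\end{equation}
Here $|Dw|\le|Du|$, and $f(w(x)|D(\eta^q)|)$ is at most a constant times $f(w(x))\min\{|x-y|^{1-s},|x-y|^{-s}\}$. Hence $f(|D\varphi|)$ is $\nu$-integrable on $B_\sigma\times\Rd$, and $\varphi$ is a test function.

On $B_\rho\times B_\rho$ we have $D\varphi=Dw$, and $Dw\ne0$ implies $Du\,Dw>0$. So the left-hand side of \eqref{eq:balance} dominates that of \eqref{eq:cacc}.

By symmetry, the integral on the right of \eqref{eq:balance} is twice the integral over the pairs with $\varphi(x)<\varphi(y)$ and $u(x)\ge u(y)$. For such a pair,
\[
y\in B_{(\rho+\sigma)/2},\qquad w(x)\ge w(y)>0,\qquad Du=Dw\ge0,\qquad\eta(x)<\eta(y).
\]

Suppose first that $x\in B_\sigma$. Put $a=\eta(y)Dw$ and $b=qw(x)|D\eta|$. By \eqref{eq:product} and the convexity of $t\mapsto t^q$,
\[
0<-D\varphi\le\eta(y)^{q-1}(b-a).
\]
In particular $a<b$. By \eqref{eq:f}, we have $\eta(y)^{q-1}f'(Dw)\le qf'(a)\le qf'(b)$. Since $|D\eta|\le4m\sigma^{-s}(|x-y|/2\sigma)^{1-s}$, it follows that
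\[
f'(|Du|)|D\varphi|\le qf'(b)b\le q^2f(b)\le Cm^q\Big(\frac{|x-y|}{2\sigma}\Big)^{1-s}f\Big(\frac{w(x)}{\sigma^s}\Big).
\]
By \eqref{eq:mu} with radius $2\sigma$, these pairs contribute at most $Cm^q\int_{B_\sigma}f(w/\sigma^s)\dd x$.

Suppose next that $x\notin B_\sigma$. Then $|x-y|\ge|x|/(2m)$, and so
\[
\frac{f'(|Du|)|D\varphi|}{|x-y|^d}\le f'\Big(\frac{w(x)}{|x-y|^s}\Big)\frac{w(y)}{|x-y|^{d+s}}\le Cm^{d+q}f'\Big(\frac{w(x)}{|x|^s}\Big)\frac{w(y)}{|x|^{d+s}}.
\]
These pairs contribute at most $Cm^{d+q}\,T(w;0,\rho)\int_{B_\sigma}w\dd y$. This proves \eqref{eq:cacc}.
\end{proof}

\begin{definition}
A function $u\in V^{s,f}(\Omega|\Rd)$ is a \emph{local subminimizer} of \eqref{eq:functional} if $\mathcal I_f(u)\le\mathcal I_f(v)$ for all measurable $v\le u$ that agree with $u$ outside $\Omega$. It is a \emph{local minimizer} if $u$ and $-u$ are local subminimizers.
\end{definition}

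\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $\varphi$ be a test function. As $t\downarrow0$,
\[
\frac{f(|Du-tD\varphi|)-f(|Du|)}{t}\longrightarrow
\begin{cases}
-f'(|Du|)|D\varphi|&\text{if }Du\,D\varphi>0,\\
\phantom{-}f'(|Du|)|D\varphi|&\text{if }Du\,D\varphi\le0.
\end{cases}
\]
The quotients vanish on $\Omega^c\times\Omega^c$. Elsewhere, for $t\le1$, they are bounded in modulus by the $\nu$-integrable function $qf(|Du|+|D\varphi|)$. Since $\mathcal I_f(u-t\varphi)\ge\mathcal I_f(u)$ and $\Lambda^{-1}\le k\le\Lambda$, dominated convergence gives \eqref{eq:balance}. The same applies to $-u$, so $u\in\G(\Omega;\gamma,f)$ by Proposition~\ref{prop:cacc}. Part (i) is now Theorem~\ref{thm:holder}. Local boundedness and part (ii) follow from Theorem~\ref{thm:bound}, applied to $u$ and $-u$.
\end{proof}

\section{Application to weak solutions}\label{sec:sol}

\begin{definition}
A function $u\in V^{s,f}(\Omega|\Rd)$ is a \emph{weak subsolution} of \eqref{eq:equation} if
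\begin{equation}\label{eq:weak}
\int h(x,y,Du)\,D\varphi\dd\nu\le0
\end{equation}
for every test function $\varphi$. It is a \emph{weak solution} if $u$ and $-u$ are weak subsolutions.
\end{definition}

The integral converges absolutely, because $D\varphi=0$ on $\Omega^c\times\Omega^c$ and $f'(|Du|)|D\varphi|\le qf(|Du|+|D\varphi|)$. One may instead require equality in \eqref{eq:weak}. Then $-u$ is a weak subsolution for the function $-h(x,y,-t)$, which again satisfies \eqref{eq:h}, and the proof below is unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
By \eqref{eq:h}, the integrand in \eqref{eq:weak} is at least $\Lambda^{-1}f'(|Du|)|D\varphi|$ where $Du\,D\varphi>0$, and at least $-\Lambda f'(|Du|)|D\varphi|$ elsewhere. Thus $u$ and $-u$ satisfy \eqref{eq:balance}. Proposition~\ref{prop:cacc} and Theorems~\ref{thm:holder} and \ref{thm:bound} complete the proof.
\end{proof}

\end{document}
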